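\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\als{\alpha_{\rm s}}
\def\cD{{\cal D}}
\def\cE{\boldsymbol{\cal E}}
\def\bx{{\bf x}}
\def\bB{{\bf B}}
\def\bW{{\bf W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\medskip\leftline{\bf #1}\nobreak\smallskip}

\begin{document}
\title{Static Energies of Any Number of Heavy Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ultrasoft logarithms in the static energy of a quark and an antiquark have been resummed at N$^3$LL. For three quarks they have been resummed at N$^2$LL, and only on an equilateral triangle. We derive the N$^3$LL evolution in potential nonrelativistic QCD for any number of static sources, in any representations and with any total colour. The evolution of each transition depends on the representations only through the change $K$ of the total quadratic Casimir. The chromoelectric dipole coupling has the anomalous dimension $\als^2K^2/12$, which produces a series of N$^3$LL terms missing even from the published quark--antiquark result. We also evaluate the two-loop three-body potential for every triangle in terms of logarithms and one elliptic integral of a logarithm. For three quarks this gives the singlet, octet and decuplet energies completely at N$^2$LL, and at N$^3$LL up to the three-loop matching term, which we do not compute. At two loops the baryon potential exceeds half the sum of the three meson potentials by a perfect square.
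\end{abstract}

\section*{\textit{The role of static sources}}

The energy of static colour sources is the starting point for every description of hadrons made of heavy quarks. At short distance it is perturbative, but it is not a power series in $\als$: the sources can radiate a gluon of energy $\als/r$ and change their colour state \cite{ADM}. Potential nonrelativistic QCD (pNRQCD) separates this ultrasoft scale from the soft scale $1/r$ \cite{BPSV}. Its achievements are reviewed in \cite{review}, where the most accurate result quoted for the potential is the quark--antiquark singlet at N$^3$LL. Here N$^2$LL refers to the terms $\als^{3+k}\ln^k\als$ and N$^3$LL to the terms $\als^{4+k}\ln^k\als$.

For a quark and an antiquark, the N$^2$LL resummation is due to Pineda and Soto \cite{PS00}. The next order was obtained in \cite{BGSV06,BGSV09} from the chromoelectric correlator of Eidem\"uller and Jamin \cite{EJ}, and the three-loop constant was computed in \cite{a3}. This result is used in determinations of $\als$, see e.g.\ \cite{MMO}. The octet needed a separate two-loop calculation, and turned out not to be a multiple of the singlet \cite{PSt}.

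Less is known for three quarks. Brambilla, Ghiglieri and Vairo found the three-body potential at two loops as a two-fold parametric integral \cite{BGV}. Assi and Wagman gave its colour factors in all channels \cite{AW}, and calculations of fully heavy hadrons use the potentials at this order \cite{AKVW}. Brambilla, Karbstein and Vairo computed the $\als^4\ln\als$ term of the singlet energy and solved the N$^2$LL equations for an equilateral triangle \cite{BKV}.

In the following we take the resummation one order further than \cite{BKV} and remove the restrictions on the number of sources, their representations and their geometry. We also find that the dipole coupling runs at the order at which it was taken to be constant in \cite{BGSV09,PSt}.

The paper is organized as follows. First we set up the effective theory and state its evolution equations. Then we calculate the two-loop potential, which is the initial condition and also provides a check of the evolution. After that we derive and solve the evolution equations. Finally we apply them to baryons, diquarks and quarkonium.

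\section*{\textit{pNRQCD for $N$ static sources}}

Consider $N$ sources at positions $\bx_i$, with generators $T_i^a$ in arbitrary representations of $SU(N_c)$. There are $n_f$ massless quarks, $C_A=N_c$ and $C_F=(N_c^2-1)/(2N_c)$. We assume that all distances $r_{ij}$ are of the same order $r$ and that $\Lambda_{\rm QCD}\ll\als/r\ll1/r$. The sources are described by one field $\Psi$ in the tensor product of their colour spaces:
\be
{\cal L}=\Psi^\dagger\left(iD_0-V+{\bf d}^a\cdot g{\bf E}^a\right)\Psi+{\cal L}_{\rm light}+\dots
\label{lag}
\ee
The gluon fields are evaluated at the origin, and $D_0$ contains the total charge $T^a=\sum_iT_i^a$. The dots are higher multipoles. At a matching scale $\nu\sim1/r$,
\be
V=\sum_{i<j}v_{ij}\,T_i\cdot T_j+O(\als^3),\qquad
{\bf d}^a=\sum_i\bx_iT_i^a+O(\als^2).
\label{match}
\ee
Here $-C_Fv_{ij}$ is the quark--antiquark singlet potential at distance $r_{ij}$,
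\[
v_{ij}=\frac{\als(1/r_{ij})}{r_{ij}}\left[1+\frac{\als}{4\pi}\left(\frac{31C_A-10n_f}{9}+2\gamma_E\beta_0\right)+\dots\right].
\]
The coupling obeys $d\als/d\ln\mu=-\beta_0\als^2/(2\pi)-\beta_1\als^3/(8\pi^2)$, with $\beta_0=(11C_A-2n_f)/3$ and $\beta_1=34C_A^2/3-10C_An_f/3-2C_Fn_f$.

The absence of an $O(\als)$ term in ${\bf d}^a$, known for two sources \cite{BGSV06}, follows from time reversal. The only connected graph has the external gluon attached to a Coulomb line, with colour factor
\be
F^a_{ij}=f^{abc}T_i^bT_j^c .
\ee
Choose a basis in which each generator is real or imaginary. Time reversal multiplies $T^a_i$ and ${\bf E}^a$ by the same sign and $F^a_{ij}$ by the opposite sign. The Hermitian operator $F^a_{ij}{\bf E}^a$ is therefore forbidden. Only a chromomagnetic dipole can appear at this order.

The matrix $V$ commutes with $T^a$. We call its irreducible eigenspaces levels. Level $n$ has projector $\Pi_n$, eigenvalue $V_n$ and total Casimir $C_n$. We assume that levels of equal total colour are split by $O(\als/r)$, unless a symmetry prevents their mixing. A transition $n\to m$ has a gap, a Casimir change and a strength:
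\be
\Delta_{mn}=V_m-V_n,\qquad K_{mn}=C_m-C_n,\qquad
\cD_{mn}=\langle n|{\bf d}^a\,\Pi_m\cdot{\bf d}^a|n\rangle .
\ee
The static energy is $E_n=V_n+\delta_n^{\rm US}$, where $\delta^{\rm US}_n$ is the ultrasoft self energy. For a coloured level, $E_n$ is the perturbative pole of the propagator, as in \cite{PSt}.

We will show that the evolution equations needed at N$^3$LL are
\begin{align}
\mu\frac{dV_n}{d\mu}&=-\frac{2\als}{3\pi}\sum_m\cD_{mn}\Delta_{mn}^3
\left[1+\frac{\als}{\pi}\left(\xi+\frac{\pi^2}{2}K_{mn}\right)\right],
\label{rgV}\\
\mu\frac{d\cD_{mn}}{d\mu}&=-\frac{\als^2}{6}K_{mn}^2\,\cD_{mn},
\label{rgD}
\end{align}
where
\be
\xi=\frac{(47-3\pi^2)C_A-5n_f}{18}.
\ee
The only two-loop ultrasoft input is the quark--antiquark singlet equation \cite{BGSV06,BGSV09}, confirmed in \cite{PSt}. For the tree-level dipole coupling it reads
\be
\mu\frac{dV_s}{d\mu}=-\frac{2\als}{3\pi}C_Fr^2(V_o-V_s)^3
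\left[1+\frac{\als}{\pi}\,\frac{(47+6\pi^2)C_A-5n_f}{18}\right].
\label{input}
\ee
We use the scheme of \cite{BGSV09}, namely $\overline{\rm MS}$ with the potentials inside ultrasoft loops kept in three dimensions.

The operators omitted in (\ref{lag}) do not contribute at this accuracy. A self energy whose vertices carry $k$ powers of $r$ is at most of order $\als\Delta(r\Delta)^k\sim\als^{k+2}/r$. An omitted operator could thus enter at order $\als^5/r$ in two ways. The first is $k=3$ with tree-level vertices, which requires the expectation value of an odd number of spatial indices. The second is the interference of ${\bf E}$ with the $O(\als)$ chromomagnetic dipole. Both vanish by parity. The counting is stable under evolution, because counterterms are polynomial in the couplings and respect parity.

\section*{\textit{The potential at two loops}}

\head{The colour structure}

We work in Coulomb gauge, as in \cite{BGV}, and sort the terms of order $g^6$ in the effective Hamiltonian by the number of source generators. Terms with two generators are multiples of $T_i\cdot T_j$, with a universal coefficient depending on $r_{ij}$. With three generators, $d^{abc}$ is excluded by charge conjugation. The structure $f^{abc}T^a_iT^b_jT^c_k$ reduces to $T_i\cdot T_j$ if two sources coincide and is excluded by time reversal otherwise.

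Four generators arise in two ways. Inserting the leading potential in a one-loop graph gives double commutators $[T_i^a,[T_k\cdot T_l,T_j^a]]$. These vanish unless $i,j\in\{k,l\}$, and are then multiples of $T_k\cdot T_l$. What remains is the H graph, the exchange of a transverse gluon between two Coulomb lines.

Put $\phi_i=1/|\bx-\bx_i|$. At first order in ${\bf A}$, the Coulomb kernel $(\nabla\cdot{\bf D})^{-1}(-\nabla^2)(\nabla\cdot{\bf D})^{-1}$ couples the transverse field to the current
\[
{\bf j}^a=\frac{g^3}{16\pi^2}\sum_{i<j}F^a_{ij}\,(\phi_i\nabla\phi_j-\phi_j\nabla\phi_i).
\]
The second-order energy shift is $-\frac12\int|\nabla\times(-\nabla^2)^{-1}{\bf j}^a|^2$. Hence, through order $\als^3$,
\be
V=\sum_{i<j}\bar v_{ij}\,T_i\cdot T_j-\frac{\als^3}{8\pi}\int d^3x\,\Big(\sum_{i<j}F_{ij}^a\bB_{ij}\Big)^2,
\qquad -\nabla^2\bB_{ij}=2\nabla\phi_i\times\nabla\phi_j ,
\label{V2}
\ee
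where $\bB_{ij}=-\bB_{ji}$ vanishes at infinity. The function $\bar v$ will be fixed below.

\head{The three-body function}

Let $a=r_{12}$, $b=r_{13}$, $c=r_{23}$ and $s=(a+b+c)/2$, and let $\theta$ be the angle at $\bx_1$. The three-body terms of (\ref{V2}) contain $w_1=\frac1{4\pi}\int d^3x\,\bB_{12}\cdot\bB_{13}$ and the analogous $w_2,w_3$. We find
\be
w_1=\frac{3(a+b-c)}{2ab}+\frac1a\ln\frac sb+\frac1b\ln\frac sa
-\frac1{2\sqrt{ab}}\int_{\ln(b/a)}^\infty\frac{u\,du}{\sqrt{2\cosh u-2\cos\theta}} .
\label{w}
\ee
The integrand is odd, so the formula is symmetric in $a$ and $b$. With $t=e^{-u}$, the last term integrates $\ln t$ against the holomorphic differential of the elliptic curve $y^2=t(1-2t\cos\theta+t^2)$. For collinear sources the curve degenerates and one obtains dilogarithms.

To derive (\ref{w}), put $\bx_1=0$, $\bx_2=a\hat{\bf a}$, $\bx_3=b\hat{\bf b}$ and $\bx=t\,{\bf n}$. The Legendre expansion of $\phi_2$ gives
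\[
2\nabla\phi_1\times\nabla\phi_2=-\frac2{t^3}\sum_{l\ge1}\frac{\min(t,a)^l}{\max(t,a)^{l+1}}\;\bx\times\nabla P_l({\bf n}\cdot\hat{\bf a}).
\]
Each component of $\bx\times\nabla P_l$ is a spherical harmonic of degree $l$. The solution of the Poisson equation is
\be
\bB_{12}=-\frac1{at}\sum_{l\ge1}f_l(t/a)\;\bx\times\nabla P_l({\bf n}\cdot\hat{\bf a}),
\qquad f_l(\tau)=f_l(1/\tau)=\frac{\tau^l}{l}-\frac{\tau^{l+1}}{l+1}\quad(\tau\le1).
\ee
Indeed, on each side of $t=a$ one power solves the inhomogeneous radial equation and the other the homogeneous one. The two sides join with continuous derivative because $f_l'(1)=0$. The addition theorem now gives
\[
w_1=\frac1{ab}\sum_{l\ge1}\frac{l(l+1)}{2l+1}P_l(\cos\theta)\int_0^\infty dt\,f_l(t/a)f_l(t/b).
\]
Take $x=a/b<1$. Splitting the range at $a$ and $b$, we have
\[
\int_0^\infty\!dt\,e^{-p|\ln(t/a)|-q|\ln(t/b)|}
=b\left[\frac{x^{q+1}}{p+q+1}+\frac{x^p-x^{q+1}}{q+1-p}+\frac{x^p}{p+q-1}\right],
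\]
where the middle term is $-x^p\ln x$ if $p=q+1$. Adding the four cases $p,q\in\{l,l+1\}$ yields
\begin{align}
b\,w_1=\sum_{l\ge1}P_l(\cos\theta)\bigg\{&\frac32\left[\frac{x^{l-1}}{2l-1}-\frac{x^{l+1}}{2l+3}\right]
-\frac{1+x}{2x}\left[\frac{x^l}{l}-\frac{x^{l+1}}{l+1}\right]\nonumber\\
&+\left[\frac{x^l\ln x}{2l+1}-\frac{2x^l}{(2l+1)^2}\right]\bigg\}.
\label{series}
\end{align}
With $y=c/b=(1-2x\cos\theta+x^2)^{1/2}$, the sums of $P_l$ times the three square brackets are
\[
\frac{1-y}{x}+\frac x3,\qquad x-2\ln\frac{1+x+y}{2},\qquad
2-\ln x-\frac1{2\sqrt x}\int_{-\ln x}^\infty\frac{u\,du}{\sqrt{2\cosh u-2\cos\theta}} .
\]
The first follows from $y=1-x\cos\theta+\sum_{l\ge1}x^{l+1}(P_{l-1}-P_{l+1})/(2l+1)$. The second follows from the integrated generating functions
\[
\sum_{l\ge1}\frac{x^lP_l}{l}=\ln\frac4{(1+y)^2-x^2},\qquad
\sum_{l\ge0}\frac{x^{l+1}P_l}{l+1}=\ln\frac{1+y+x}{1+y-x}.
\]
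The third follows by integrating $u\sum_{l\ge0}P_le^{-(l+1/2)u}$. Substitution proves (\ref{w}), and the case $a=b$ follows by continuity.

For $\bx_2=\bx_3$ the integral in (\ref{w}) equals $\pi^2/2$, so that
\be
\frac1{4\pi}\int d^3x\,\bB_{ij}^2=\frac{w_0}{r_{ij}},\qquad w_0=3-\frac{\pi^2}{4}.
\ee
On the quark--antiquark singlet $F_{12}\cdot F_{12}=C_A^2C_F/4$. This fixes
\be
\bar v_{ij}=v_{ij}-\frac{C_A^2w_0\als^3}{8r_{ij}},
\label{vbar}
\ee
with $v_{ij}$ taken at two loops. On the octet $F_{12}\cdot F_{12}=C_A^2/(8N_c)$. The octet and singlet couplings then differ by $\als^3C_A^2(\pi^2-12)/16$, which is the known value \cite{Kniehl}.

\section*{\textit{Ultrasoft evolution}}

\head{The self energy}

At second order in the dipole coupling, $\delta^{\rm US}_n$ is given by two insertions of ${\bf d}^a\cdot g{\bf E}^a$ on an infinite temporal Wilson line. The line is in level $m$ between the insertions and in level $n$ outside them. We write
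\be
\delta_n^{\rm US}=-\sum_m\cD_{mn}\int_0^\infty d\omega\,\frac{\rho_{mn}(\omega)}{\omega+\Delta_{mn}-i0},
\label{spec}
\ee
with $\rho_{mn}=2\als\omega^3/(3\pi)$ at leading order.

If the two fields ${\bf E}$ are not connected to each other by light lines, the graph vanishes by rotation invariance. Three classes of graphs remain at the next order. We give their colour factors relative to $\cD_{mn}$.

(i) No gluon is attached to the Wilson line. The factor is $C_A$ or $n_f$.

(ii) One gluon has both ends on the line, at times $t$ and $t'$. Let $C(t)$ be the Casimir of the line at time $t$. The factor is $\frac12[C(t)+C(t')]$, minus $C_A/2$ if exactly one insertion lies between the ends. In the first part one end is integrated freely over the whole line, which is scaleless. Only the $C_A$ part survives.

(iii) One gluon connects the line to the exchanged gluon, either at a three-gluon vertex or through the commutator term of ${\bf E}$. Let $T_g$ be the generator of the exchanged gluon. Since this gluon and level $m$ combine to level $n$, we have $-T_g\cdot T=(K_{mn}+C_A)/2$ between the insertions. Outside them the factor is $-T_g\cdot(T+T_g)=(K_{mn}-C_A)/2$.

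The whole dependence on the levels is therefore the term $K_{mn}/2$ of class (iii). In that term the attachment is integrated over the entire line, so it describes a gluon moving in the static Coulomb field
\be
U(\bx)=\frac{\kappa}{|\bx|},\qquad \kappa=\frac{\als K_{mn}}2,
\ee
which is attractive for $\kappa>0$. For a charged gluon $(W_0,\bW)$ of frequency $\omega$ in this field, the quadratic Yang--Mills Lagrangian is
\be
L=|\cE|^2-|\nabla\times\bW|^2+i\nabla U\cdot(W_0^*\bW-W_0\bW^*),\qquad
\cE=i(\omega+U)\bW-\nabla W_0 .
\label{LW}
\ee
Let $\chi(\omega)$ be the response of ${\cal E}_z(0)$ to a unit dipole along $z$ at the origin. Then $\rho=4\als\,{\rm Im}\,\chi$.

We compute $\chi$ in $d=3-2\epsilon$ dimensions, where $U(0)=0$. Let $G$ be the outgoing Green function of $-\nabla^2-\omega^2$, equal to $e^{i\omega|\bx|}/(4\pi|\bx|)$ for $d=3$. At $\kappa=0$ the dipole produces, in Feynman gauge, $W_z=-i\omega G$ and $W_0=-\partial_zG$. The conjugate source produces $W_z^*=i\omega G$ and $W^*_0=-\partial_zG$, with the same $G$. Thus
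\[
\chi^{(0)}=\left(1-\frac1d\right)\omega^2G(0)\;\to\;\frac{i\omega^3}{6\pi}.
\]
The first-order correction is the $O(U)$ part of (\ref{LW}) evaluated on these fields:
\begin{align}
\chi^{(1)}&=\int d^dx\left[2\omega^3UG^2+2\omega UG\,\partial_z^2G-2\omega\,\partial_zU\,G\,\partial_zG\right]\nonumber\\
&=2\omega^3\left(1-\frac1d\right)\int d^dx\,UG^2-\frac{4\pi\kappa\omega}{d}\,G(0)^2 .
\end{align}
In the second line we averaged over the direction $z$, used the equations for $G$ and $U$, and integrated the last term by parts. That term is real at $d=3$, and so is the ultraviolet pole of the integral. The imaginary part is finite:
\be
{\rm Im}\,\chi^{(1)}=\frac{4\omega^3}{3}\,\frac{\kappa}{4\pi}\int_0^\infty\frac{dt}{t}\sin2\omega t
=\pi\kappa\;{\rm Im}\,\chi^{(0)} .
\ee

The level dependence of $\rho_{mn}$ is thus the Sommerfeld factor $1+\pi\als K_{mn}/2$. Being finite, it multiplies the coefficient of $\ln\mu$ in (\ref{spec}) unchanged. This gives the $K_{mn}$ term of (\ref{rgV}). The remaining two-loop term is the same for all transitions. Comparison with (\ref{input}), where $\cD=C_Fr^2$ and $K=C_A$, gives $\xi$ and completes the derivation of (\ref{rgV}).

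As a check, take the quark--antiquark octet, for which $K=-C_A$. We obtain
\[
\xi+\frac{\pi^2}2K=\frac{(47-12\pi^2)C_A-5n_f}{18}.
\]
This agrees with the diagrammatic result in Eq.~(36) of \cite{PSt}. The related difference between the correlators with $K=0$ and $K=C_A$ was discussed in \cite{SY}.

\head{The dipole coupling}

Consider the operator $O=\Pi_m{\bf d}^a\Pi_n\cdot g{\bf E}^a$, and write its scaling dimension as $2-\eta$. The field ${\bf E}$ is the only gauge-covariant polar vector of dimension two, so $O$ can mix only in colour space. Its counterterm is obtained from graphs with one external gluon. By rotation invariance, this gluon must be connected to ${\bf E}$ through light lines.

Each graph therefore dresses a vertex with three legs: the incoming line, the outgoing line and the gluon. Self-energy and three-gluon vertex subgraphs contribute only the constants $C_A$, $C_F$ and $n_f$. Through relative order $\als^2$, what remains is a product of at most two scalar products of generators of the legs, or $f^{abc}$ contracted with one generator of each leg. By colour conservation the latter vanishes, and each scalar product is a linear combination of $C_m$, $C_n$ and $C_A$. Hence $O$ renormalizes multiplicatively. Moreover, $\eta$ is a universal polynomial in $K=C_m-C_n$ and $\Sigma=C_m+C_n$, of degree at most one at one loop and at most two at two loops.

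Two facts restrict this polynomial. First, $O$ and $O^\dagger$ have the same real Euclidean counterterm, so $\eta$ is even in $K$. Second, the operator $T^ag{\bf E}^a$ displaces a single Wilson line, so translation invariance forbids its renormalization. This holds in every representation, and therefore $\eta$ vanishes at $K=0$ for all $\Sigma$. It follows that the one-loop term is zero and that the two-loop term is a pure number times $\als^2K^2$.

This number multiplies the term of highest degree. It can be computed for large representations at fixed $\kappa=\als K/2$, where the line is a classical source and (\ref{LW}) applies. Near the source we may neglect $\omega$ compared with $U$, and the field equations become
\be
\nabla\cdot\cE+i\nabla U\cdot\bW=0,\qquad
\nabla\times\nabla\times\bW+iU\cE+iW_0\nabla U=0 .
\label{eom}
\ee
In polar coordinates $(t,\vartheta)$, the solution that tends to a uniform electric field as $\kappa\to0$ is
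\be
W_0=t^{1-\eta}\cos\vartheta,\qquad \bW=-\frac{i\kappa}2\,t^{2-\eta}\,\nabla\cos\vartheta .
\ee
To verify this, use $\nabla\times\nabla\times(f\nabla\cos\vartheta)=-2f't^{-2}\cos\vartheta\,{\bf n}-f''\nabla\cos\vartheta$ for a function $f(t)$. The radial part of the second equation in (\ref{eom}) holds identically. Its angular part and the first equation both reduce to
\[
(1-\eta)(2-\eta)=2-\kappa^2 .
\]
Gauge transformations change $\cE$ only by a multiple of $\nabla U$. Its tangential part is thus gauge invariant, and it behaves as $t^{-\eta}$. The operator on the line accordingly has dimension $2-\eta$, with
\be
\eta=\frac{\kappa^2}{3}+O(\kappa^4),\qquad\text{that is,}\qquad \eta=\frac{\als^2K^2}{12}+O(\als^3).
\label{eta}
\ee
Its coefficient obeys $\mu\,d{\bf d}/d\mu=-\eta\,{\bf d}$, which gives (\ref{rgD}).

Gluon modes in the field of a large classical charge go back to Mandula \cite{Mandula}, and their scaling dimensions are given in \cite{Aharony}. The colour argument above shows that this limit determines the two-loop result for all representations. The particular operator joining the singlet to the adjoint was renormalized at two loops in \cite{BCK}. We have not used that calculation.

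Equation (\ref{eta}) disagrees with the vanishing two-loop anomalous dimension of the singlet--octet coupling $V_A$ in \cite{BGSV09}, so we check it independently. Take three sources with $a=r_{12}\ll b=r_{13}$. The third source probes the dipole of the pair at the scale $1/b$, through the tree-level term $\als T_2\cdot T_3\,a\cos\theta/b^2$. Let $C=(T_1+T_2)^2$. Evolution from $1/a$ to $1/b$ predicts the correction
\be
\frac{\als^3}{12}\,[C,[C,T_2^a]]\,T_3^a\;\frac{a\cos\theta}{b^2}\ln\frac ba .
\label{pred}
\ee
On the other hand, the $l=1$ term of (\ref{series}) shows that $w_1$ contains $-(a\cos\theta/3b^2)\ln(b/a)$. The function $w_2$ contains the opposite term, and (\ref{w}) shows that $w_3$ has no logarithm at this order. Since $F_{21}=-F_{12}$, the potential (\ref{V2}) contains
\be
\frac{\als^3}{6}\,\{F_{12}^a,F_{13}^a+F_{23}^a\}\;\frac{a\cos\theta}{b^2}\ln\frac ba .
\label{found}
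\ee
Now $[C,T_2^a]=-2iF_{12}^a$ and $[C,F_{12}^a]=if^{bac}\{T_1^b+T_2^b,F_{12}^c\}$. Therefore
\[
[C,[C,T_2^a]]\,T_3^a=2\{F_{12}^a,F_{13}^a+F_{23}^a\},
\]
and (\ref{pred}) equals (\ref{found}) for arbitrary representations. This check makes no use of the large-charge limit.

\head{The static energy}

For $\als\ln(\nu/\mu)\sim1$, the matrix $V$ changes by $O(\als^3/r)$. Its gaps and eigenvectors change at relative order $\als^2$, so they may be frozen on the right-hand side of (\ref{rgV}). This makes the equations integrable in any geometry. The strengths cannot be frozen, because (\ref{rgD}) gives a correction of relative order $\als$:
\[
\cD_{mn}(\mu)=\cD_{mn}(\nu)\left[1+\frac{\pi K_{mn}^2}{3\beta_0}\big(\als(\mu)-\als(\nu)\big)+O(\als^2)\right].
\]
We insert this in (\ref{rgV}), integrate over $\als$, and add the one-loop self energy, whose loop integral is the same as for two sources \cite{BPSV,BGSV06}. With $z=\als(\mu)/\als(\nu)$ and $\ell_{mn}=\ln(2\Delta_{mn}/\mu-i0)$, the result is
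\be
E_n=V_n(\nu)+\sum_m\cD_{mn}\Delta_{mn}^3\left[{\cal R}(K_{mn})+\frac{\als(\mu)}{3\pi}\left(\frac53-2\ell_{mn}\right)\right],
\label{main}
\ee
\be
{\cal R}(K)=\frac4{3\beta_0}\left\{\ln z+\frac{\als(\nu)}{\pi}
\left[\left(\xi+\frac{\pi^2K}{2}-\frac{\beta_1}{4\beta_0}\right)(z-1)
+\frac{\pi^2K^2}{3\beta_0}(z-1-\ln z)\right]\right\}.
\label{R}
\ee
Here $\cD_{mn}$ and $\Delta_{mn}$ are computed from (\ref{match}), with $v_{ij}$ at one loop. Negative gaps produce the width of the level.

For $\mu\sim\als/r$, Eq.~(\ref{main}) contains all terms $\als^{3+k}\ln^k\als$ and $\als^{4+k}\ln^k\als$ with $k\ge1$. Together with (\ref{V2}) it is complete at N$^2$LL. At N$^3$LL the only further ingredient is the $\als^4/r$ term of $V_n(\nu)$.

The same equations give all logarithms of $\als$ through four loops. The two-loop self energy is quadratic in $\ell_{mn}$. Requiring $dE_n/d\mu=0$ fixes its nonconstant coefficients:
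\be
\delta^{\rm US}_n=\frac{\als(\mu)}{3\pi}\sum_m\cD_{mn}\Delta_{mn}^3\left\{\frac53-2\ell_{mn}
+\frac{\als}{\pi}\left[\frac{\beta_0}2\ell_{mn}^2-\left(2\xi+\pi^2K_{mn}+\frac{5\beta_0}6\right)\ell_{mn}+{\rm const}\right]\right\}.
\label{fixed}
\ee
At $\mu=\nu$ the potential is a power series in $\als$. All terms $\als^4\ln\als$, $\als^5\ln^2\als$ and $\als^5\ln\als$ of $E_n$ are therefore contained in (\ref{fixed}).

\section*{\textit{Baryons, diquarks and quarkonium}}

\head{The baryon potential}

For quarks, $T_i\cdot T_j=P_{ij}/2-1/(2N_c)$, where $P_{ij}$ exchanges two colours. Then $F^a_{12}=\frac i2(T_1^a-T_2^a)P_{12}$, and multiplication gives
\be
F_{12}\cdot F_{12}=\frac{N_c-P_{12}}4,\qquad
F_{12}\cdot F_{13}=\frac{N_cP_{12}P_{13}+P_{23}-P_{12}-P_{13}}8 .
\label{FF}
\ee
For three quarks in $SU(3)$, let $r_k$, $v_k$ and $P_k$ refer to the pair opposite to vertex $k$. Equations (\ref{V2}), (\ref{vbar}) and (\ref{FF}) give
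\be
V=\sum_{k=1}^3\left[\frac{3P_k-1}{6}\,v_k-\als^3\,\frac{(3+7P_k)\,w_0}{16\,r_k}-\frac{\als^3}2A_kw_k\right].
\label{VQQQ}
\ee
Here $A_k=1$ on the singlet, $A_k=1/2$ on the decuplet and $A_k=(4P_k-3)/8$ on the two octets. The colour factors agree with those of \cite{AW}, whose two-fold integral $v_3$ corresponds to $16\pi^2w_k$. With (\ref{w}), Eq.~(\ref{VQQQ}) is explicit in every channel.

Now consider the singlet of $N_c$ quarks, on which $P_{ij}=-1$. The two products in (\ref{FF}) equal $(N_c+1)/4$ and $(N_c+1)/8$. The four-body factor $F_{12}\cdot F_{34}$ has zero expectation value, since it is odd under conjugation by $P_{12}$. Each pair belongs to $N_c-2$ triangles, so (\ref{V2}) can be rearranged as
\be
V_{\rm baryon}=\frac1{N_c-1}\sum_{i<j}V_{Q\bar Q}(r_{ij})
+\frac{(N_c+1)\als^3}{64\pi}\sum_{i<j<k}\int d^3x\,\big|\bB_{ij}+\bB_{jk}+\bB_{ki}\big|^2+O(\als^4).
\label{square}
\ee
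For the triangle $123$ the integral equals $4\pi\sum_k(w_0/r_k-2w_k)$.

The integral is strictly positive for distinct points. Indeed, near $\bx_1$ the Laplacian of $\bB_{12}+\bB_{23}+\bB_{31}$ has the singular part $-2\nabla\phi_1\times\nabla(\phi_2-\phi_3)$, and $\nabla\phi_2(\bx_1)\ne\nabla\phi_3(\bx_1)$. For $N_c=3$, the baryon potential therefore lies strictly above half the sum of the meson potentials at two loops. This is a perturbative counterpart of Nussinov's baryon--meson inequality \cite{Nussinov}.

\head{The transitions of three quarks}

For a vector $e$ with $\sum_ie_i=0$, put $t_e^a=\sum_ie_iT_i^a$. On the singlet $|1\rangle$ of $N_c$ quarks we have $P_{ij}t_e|1\rangle=-t_{P_{ij}e}|1\rangle$, while $V-V_{\bf 1}=\frac12\sum_{i<j}v_{ij}(1+P_{ij})$. It follows that
\be
(V-V_{\bf 1})\,t_e|1\rangle=t_{Me}|1\rangle,\qquad (Me)_i=\frac12\sum_{j\ne i}v_{ij}(e_i-e_j),
\qquad\langle1|t_e\cdot t_e|1\rangle=\frac{N_c+1}2\,|e|^2 .
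\label{lap}
\ee
The gaps are thus the nonzero eigenvalues of the weighted graph Laplacian $M$. A unit eigenvector $e$ has strength $\frac12(N_c+1)Y$, where $Y=|\sum_ie_i\bx_i|^2$.

For $N_c=3$ define
\[
\sigma=v_1+v_2+v_3,\qquad q^2=\frac12\sum_{k<l}(v_k-v_l)^2,\qquad
{\bf Z}=(v_2-v_3)\bx_1+(v_3-v_1)\bx_2+(v_1-v_2)\bx_3 .
\]
On the plane $\sum_ie_i=0$ we have $M=(\sigma-\sum_kv_kP_k)/2$ and $(\sum_kv_kP_k)^2=q^2$. Call the eigenvalues $\lambda_\pm$. The corresponding $Y_\pm$ satisfy $Y_++Y_-=\frac13\sum_kr_k^2$ and $\lambda_+Y_++\lambda_-Y_-=\frac12\sum_kv_kr_k^2$. Hence
\be
\lambda_\pm=\frac{\sigma\pm q}2,\qquad Y_\pm=\frac16\sum_kr_k^2\left(1\pm\frac{3v_k-\sigma}{q}\right).
\ee
The octets ${\bf 8}_\pm$ lie at $\lambda_\pm$ above the singlet, and the decuplet lies at $\sigma$ above it. The transitions to be used in (\ref{main}) and (\ref{fixed}) are
\be
\renewcommand{\arraystretch}{1.25}
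\begin{array}{c|ccccc}
n\to m&{\bf 1}\to{\bf 8}_\pm&{\bf 8}_\pm\to{\bf 1}&{\bf 8}_\pm\to{\bf 8}_\mp&{\bf 8}_\pm\to{\bf 10}&{\bf 10}\to{\bf 8}_\pm\\ \hline
\Delta_{mn}&\lambda_\pm&-\lambda_\pm&\mp q&\lambda_\mp&-\lambda_\mp\\
K_{mn}&3&-3&0&3&-3\\
\cD_{mn}&2Y_\pm&Y_\pm/4&3{\bf Z}^2/(8q^2)&5Y_\mp/4&Y_\mp
\end{array}
\label{table}
\ee

The first column is (\ref{lap}). The last follows in the same way from $P_{ij}=1$ and $\langle t_e\cdot t_e\rangle=|e|^2$ on the decuplet. The reverse transitions follow from $\dim(n)\,\cD_{mn}=\dim(m)\,\cD_{nm}$.

For the middle column, permutation symmetry requires the octet--octet block of $t_e^a$ to have the form $\tau^a\otimes\sum_ke_kP_k$. The average of $t_e\cdot t_e$ over both octets is $\frac32|e|^2$. Transitions to the singlet and decuplet account for $\frac18|e|^2$ and $\frac58|e|^2$. Since $(\sum_ke_kP_k)^2=\frac32|e|^2$, we find $\tau\cdot\tau=\frac12$. The part of $\sum_ke_kP_k$ that connects the two eigenvectors of $\sum_kv_kP_k$ comes from the component of $e$ along $(v_2-v_3,v_3-v_1,v_1-v_2)/(\sqrt2q)$. This gives $\cD=\frac12\cdot\frac32\,{\bf Z}^2/(2q^2)$.

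For the singlet, the sum $\sum_\pm2Y_\pm\lambda_\pm^3=2\sum_{ij}\bx_i\cdot\bx_j(M^3)_{ij}$ needs no diagonalization. With ${\bf p}_i=\sum_{j\neq i}v_{ij}(\bx_i-\bx_j)$, the baryon energy is
\be
E_{\bf 1}=V_{\bf 1}(\nu)+\frac{{\cal R}(3)}4\sum_{i<j}v_{ij}\,|{\bf p}_i-{\bf p}_j|^2
+\frac{2\als(\mu)}{3\pi}\sum_\pm Y_\pm\lambda_\pm^3\left(\frac53-2\ln\frac{2\lambda_\pm}{\mu}\right).
\ee
On an equilateral triangle, $\lambda_\pm=3v/2$ and $Y_\pm=r^2/2$. The last two terms are then exactly $3/2$ times their quark--antiquark counterparts.

\head{Two sources, and other singlets}

For a diquark, Eq.~(\ref{main}) applies with $(\cD,\Delta,K)=(r^2,v,2)$ for the antitriplet and $(r^2/2,-v,-2)$ for the sextet.

For the quark--antiquark singlet, $(\cD,\Delta,K)=(C_Fr^2,C_Av/2,C_A)$. The terms of (\ref{R}) other than the last reproduce Eq.~(21) of \cite{BGSV09}. The last term adds
\be
\delta V_s=\frac{\pi C_FC_A^5}{18\beta_0^2}\,\frac{\als^4(\nu)}{r}\,(z-1-\ln z)
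=\frac{C_FC_A^5}{144\pi}\,\frac{\als^6}{r}\ln^2\frac\mu\nu+\dots,
\ee
which is of N$^3$LL order. It starts at five loops and leaves the four-loop logarithms of \cite{BGSV06} unchanged. It is small at accessible distances: for $n_f=3$ and $z=1.5$ it is about $4\%$ of the preceding term in (\ref{R}).

For any total singlet, such as a tetraquark or pentaquark level, every transition ends in an adjoint and has $K=C_A$. The resummed term in (\ref{main}) is then ${\cal R}(C_A)\langle n|{\bf d}^a\cdot(V-V_n)^3{\bf d}^a|n\rangle$.

\section*{\textit{Outlook}}

At N$^3$LL, the ultrasoft evolution of any static colour system is now reduced to the diagonalization of its one-loop Coulomb matrix. For three quarks this diagonalization and the two-loop initial condition are explicit on every triangle.

Two soft quantities remain open. The three-loop matching term for three or more quarks is the one missing piece of their N$^3$LL energies. For tetraquarks, the four-body integral $\int\bB_{12}\cdot\bB_{34}$ in (\ref{V2}) is convergent, but we have not reduced it to a form like (\ref{w}). Lattice calculations at short distance could test the sign and the shape dependence of the excess in (\ref{square}).

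\end{document}
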